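\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gv}{\mathcal G_v}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}

\title[A ruled residue theorem for immediate extensions]{A ruled residue theorem for immediate extensions in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F/K$ be an immediate extension of a complete real valued field. The graded algebra of $F$ is that of $K$, but it grows after a spherically complete base change. We prove that it becomes a directed union of polynomial algebras, for all $F$ and all sufficiently large base changes, if and only if $K$ is defectless and has a weak form of Kuhlmann's optimal approximation property. There is no restriction on the characteristic or on the transcendence degree. We deduce a substitute for Kaplansky's uniqueness theorem, and cases of the existential Ax-Kochen-Ershov principle for imperfect fields in every transcendence degree.
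\end{abstract}

\maketitle

\section*{Introduction}
Consider a valued field $(K,v)$. The theory of S. MacLane and M. Vaqui\'e \cite{Vaq}, in the form given to it by E. Nart \cite{N}, attaches a chain of augmentations to each extension of $v$ to $K[x]$, and reads the graded algebra off this chain. In several variables, the main obstacle to such a description lies in the \emph{immediate} extensions, those which enlarge neither the value group nor the residue field. They are the obstacle in local uniformization and in the model theory of $\mathbb F_q((t))$ as well.

Over tame fields, F.-V. Kuhlmann showed that immediate function fields in one variable are henselian rational \cite{K19}, and deduced that a tame field is existentially closed in all its immediate extensions \cite{K16}. For recent work over perfect fields, see \cite{DG}. Both statements fail for imperfect henselian defectless fields \cite{K01}. Kuhlmann proposed to add an axiom, the \emph{optimal approximation property} for images of additive polynomials. It holds in $\mathbb F_q((t))$ \cite{DK} and in extremal fields of finite $p$-degree \cite{AK}. The question is whether a condition on additive polynomials can govern arbitrary polynomials in arbitrarily many variables.

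We show that it does, at the level of graded algebras. Let $K$ be complete of rank one and let $F/K$ be immediate. Take a spherically complete extension $L/K$ with value group $\R$ and residue field $\ell$. Denote by $\Delta(F,L)$ the degree zero part of the graded algebra of $F\otimes_KL$. Our main result, Theorem \ref{main}, is the equivalence of the following conditions.\medskip

(a) \ $K$ is defectless and has optimal approximation for critical polynomials (Definition \ref{defOA}).\medskip

(b) \ For all $F$ and $L$, the algebra $\Delta(F,L)$ is a directed union of polynomial rings over $\ell$.\medskip

Condition (a) holds for complete tame fields and complete extremal fields, in equal or mixed characteristic. In one variable, (b) is a relative of the ruled residue theorem of J. Ohm \cite{Ohm} and of \cite[Thm. 5.7]{N}. A union is needed already for $F=K(x,y)$.

The proof does not adjoin one variable at a time, since (a) is lost in that process. We treat a whole maximal immediate extension $\Om$ at once. The graded algebra of $\Om\otimes_K\Om$ turns out to be the Hopf algebra of a pro-unipotent group. Additive polynomials control only the largest commutative quotient of exponent $p$, but this is enough to split the entire group.

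In section \ref{secEC} we combine this theorem with MacLane-Vaqui\'e chains. For $K$ of characteristic $p$ and finite $p$-degree satisfying (a), we prove that $K$ is existentially closed in an immediate function field $F$ of transcendence degree $n$, provided that $n\le2$, or $\Delta(F,L)$ is finitely generated of dimension at least $n-2$. We have not been able to remove this proviso, and we work in rank one only. In particular, the completeness of Kuhlmann's axioms for $\mathbb F_q((t))$ is not settled here.

\section{Graded algebras of tensor products}\label{secT}
All valuations take values in $\R\cup\{\infty\}$ and are usually denoted by $v$. Throughout, $K$ is a complete field whose value group is dense in $\R$. (A complete discretely valued field has no proper immediate extension.) Unadorned tensor products are taken over $K$.

\subsection{Valued vector spaces}
Let $M$ be a complete valued field and $U$ a valued $M$-vector space; that is, a non-archimedean normed space written additively. Put
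$$
\gr U=\bigoplus\nolimits_{\alpha\in\R}\{u\mid v(u)\ge\alpha\}/\{u\mid v(u)>\alpha\},
$$
and let $\ini u$ be the initial term of a non-zero $u\in U$. We write $\Gv=\gr K$. Thus, $F/K$ is immediate if and only if $\gr F=\Gv$. The field $K$ is \emph{defectless} if $\gr K'$ has dimension $[K'\colon K]$ over $\Gv$, for all finite $K'/K$. Equivalently, every such $K'$ has an orthogonal basis.

The tensor product of two valued spaces is valued by
$$
v(z)=\sup\left\{\min\nolimits_i\{v(u_i)+v(w_i)\}\ \Big|\ z=\sum\nolimits_iu_i\otimes w_i\right\}.
$$
We use the following standard facts \cite[Chs. 3--5]{vR}.

\begin{enumerate}
\item[(T1)] Tensor products are compatible with passing to subspaces, and the usual associativity isomorphisms are isometric. If a linear map $\varphi$ lowers values by at most $\ep$, so does $\varphi\otimes\id$.
\item[(T2)] If $V\ni1$ is a finite dimensional subspace of a valued extension of $K$ and $\ep>0$, there is a linear form $\lambda\colon V\to K$ with $\lambda(1)=1$ which lowers values by at most $\ep$.
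\item[(T3)] If $M$ is spherically complete, every finite dimensional $U$ has an orthogonal basis, and is spherically complete. Hence, $\dim\gr U=\dim U$, and for arbitrary valued spaces $U,W$ we have
$$
\gr(U\otimes_MW)=\gr U\otimes_{\gr M}\gr W.
$$
\end{enumerate}

\subsection{Big fields}
We say that a valued field $L$ is \emph{big} if it is spherically complete with value group $\R$. Its residue field is denoted $\ell$. Since $\gr L$ has units in all degrees, taking the degree zero part identifies graded $\gr L$-modules with $\ell$-vector spaces, compatibly with tensor products.

Every valued field has a big extension with the same residue field, and an algebraically closed big extension. We need one more construction (cf. \cite[Sec. 1]{AK}). Let $M$ have dense value group, and let $M^*$ be an $\aleph_1$-saturated ultrapower. Divide the ring of elements of $M^*$ whose value is bounded below by a real number, by its maximal ideal. We obtain a field $M^\sharp\supset M$, valued by the standard part of $v$.

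A \emph{strict system} over $M$ is a finite set of conditions $v(f(X))>0$, where the $f$ are polynomials over $M$ in several variables. We write $M\le_sN$ if $N$ is an extension of $M$ and every strict system over $M$ which is solvable in $N$ is solvable in $M$. This relation is transitive, and it holds if $M$ is dense in $N$.

\begin{lemma}\label{sharp}
The field $M^\sharp$ is big, it has an infinite residue field, and $M\le_sM^\sharp$. If $M$ has characteristic $p$ and finite $p$-degree, so does $M^\sharp$.
\end{lemma}

\begin{proof}
Saturation shows that all real values occur, and that countable chains of balls have a common point. The residue field is infinite, because the infinitesimal values induce a non-trivial valuation on it. A solution of a strict system lifts to $M^*$, hence there is one in $M$. Finally, the $p$-degree does not increase on passing to a residue field.
\end{proof}

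\subsection{The tensor valuation}
For $F/K$ immediate and $L/K$ big, define
$$
\Delta(F,L)=\gr(F\otimes L)_0,\qquad\mbox{so that}\qquad \gr(F\otimes L)=\Delta(F,L)\otimes_\ell\gr L.
$$
By (T3), for an extension $L'/L$ of big fields we have
\begin{equation}\label{bc}
\Delta(F,L')=\Delta(F,L)\otimes_\ell\ell'.
\end{equation}

Over an algebraically closed valued field, the tensor product of two valued fields is multiplicatively valued. This is due to J. Poineau \cite{Poi} and I. Ben Yaacov \cite{BY}; see also \cite{TZ}.

\begin{lemma}\label{mult}
Let $K$ be defectless and $F/K$ immediate. For any valued field $L\supset K$, the valuation of $F\otimes L$ is multiplicative. If $L$ is big, the $\ell$-algebra $\Delta(F,L)$ is geometrically integral.
\end{lemma}

\begin{proof}
Any finite $K'/K$ has an orthogonal basis, so that $\gr(F\otimes K')=\gr F\otimes_{\Gv}\gr K'=\gr K'$. Hence, $F\otimes\overline K$ is a valued field. Let $C\supset L$ be big and algebraically closed. By the quoted result, $F\otimes C=(F\otimes\overline K)\otimes_{\overline K}C$ is multiplicatively valued; that is, its graded algebra is a domain. Now apply (T1) and (\ref{bc}).
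\end{proof}

In this situation, we denote by $FL$ the field of fractions of $F\otimes L$, with this valuation. If $L$ is big, the residue field of $FL$ is the field of fractions of $\Delta(F,L)$.

\section{Optimal approximation}\label{secOA}
In this section, the residue characteristic is $p>0$.

\subsection{Critical polynomials}
Consider a polynomial over $K$ of the form
$$
P=P_1(X_1)+\cdots+P_r(X_r),\qquad P_j=\sum\nolimits_kc_{j,k}X_j^{p^k}\ne0.
$$
Let $c_jX_j^{q_j}$ be the leading term of $P_j$, and $q=\max_j q_j$. We say that $P$ is \emph{critical}, with weights $\rho,\rho_1,\dots,\rho_r\in\R$, if
\begin{itemize}
\item $v(c_{j,k})+p^k\rho_j=\rho$, whenever $c_{j,k}\ne0$, and
\item $v\big(\sum_jc_jx_j^{q_j}\big)=\min_jv\big(c_jx_j^{q_j}\big)$, for all $x\in K^r$.
\end{itemize}
The second condition depends only on $\Gv$. It is preserved by immediate extensions, and by the operation $M\mapsto M^\sharp$. The two conditions give
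\begin{equation}\label{lead}
v(P(x))=\rho+\min\nolimits_j\,q_j\left(v(x_j)-\rho_j\right),\quad\mbox{ if }\ v(x_j)<\rho_j\ \mbox{ for some }j.
\end{equation}
Otherwise, $v(P(x))\ge\rho$. Let $B_P$ be the additive group defined by the inequalities $v(x_j)>\rho_j-v(p)/q$. In characteristic $p$ it is the whole space. By the binomial formula,
\begin{equation}\label{add}
v\left(P(x+y)-P(x)-P(y)\right)>\rho,\qquad\forall\,x,y\in B_P.
\end{equation}
This holds for points with coordinates in any tensor product of valued extensions of $K$.

\begin{definition}\label{defOA}
The field $K$ has \emph{optimal approximation for critical polynomials}, or \emph{property (OA)}, if for every critical $P$ and every $b\in K$,
$$
\sup\{v(b-P(x))\mid x\in B_P(K)\}\ge\rho\ \Longrightarrow\ v(b-P(x))\ge\rho\ \mbox{ for some }x\in B_P(K).
$$
In residue characteristic zero, we agree that (OA) always holds.
\end{definition}

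In characteristic $p$, the optimal approximation property of \cite{K01,DK} asks that $v(b-P(x))$ attain a maximum for every additive $P$. It clearly implies (OA).

Extremal fields of any characteristic have (OA). Indeed, by (\ref{lead}) and (\ref{add}), all sufficiently good approximations lie in a product of closed balls contained in $B_P$, where $v(b-P(x))$ attains a maximum. If $K$ is tame, every homogeneous element of $\Gv$ is a $p$-th power, which forces $r=1$. Then (OA) holds, because pseudo-Cauchy sequences of algebraic type have limits in $K$ \cite{Kap}.

\subsection{Gauss extensions}
The next result is used only in section \ref{secEC}. Its proof bounds degrees by means of a Cartier operator, as in the usual proof of Christol's theorem.

\begin{proposition}\label{gauss}
Let $L$ be a big field of characteristic $p$ and finite $p$-degree. The completion $M$ of $E=L(T_1,\dots,T_d)$ for the Gauss valuation is defectless, has finite $p$-degree, and has property (OA).
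\end{proposition}

\begin{proof}
That $M$ is defectless is the stability theorem \cite[Secs. 5.3.2, 3.6.2]{BGR}. For any power $q$ of $p$, (T3) gives an orthonormal basis of $L$ over $L^q$. Its products with the monomials $T^\alpha$, $0\le\alpha_i<q$, form an orthonormal basis $\mathcal B_q$ of $E/E^q$ and of $M/M^q$. In particular, $[M\colon M^p]$ is finite.

Let $P,b$ satisfy the hypothesis in Definition \ref{defOA}. After scaling, all weights are zero. After a translation, $v(b)>-1$. By (\ref{lead}), only points with $q_jv(x_j)>-1$ for all $j$ are relevant. Hence, by density, we may assume that $b$, the coefficients of $P$ and the approximations all lie in $E$.

Substitute $X_j=\sum_{e}eX_{j,e}^{q/q_j}$, where $e$ runs over $\mathcal B_{q/q_j}$. This is bijective on $E$-points. Renaming the variables, we get
$$
P=Q+R,\qquad Q=c_1X_1^q+\cdots+c_rX_r^q,
$$
where $c_1,\dots,c_r$ are orthonormal over $E^q$, and $R$ is additive of degree at most $q/p$, with coefficients of non-negative value. Complete $c_1,\dots,c_r$ to an orthonormal basis of $E/E^q$, and let $\pi_j(a)^q$ be the coordinate of $a\in E$ along $c_j$. The additive map $\pi=(\pi_j)\colon E\to E^r$ satisfies
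$$
\pi(a^qa')=a\,\pi(a'),\qquad\pi(Q(x))=x,\qquad v(\pi(a))\ge v(a)/q.
$$
Put $\Psi(x)=\pi(b-R(x))$ and $w(x)=\min\{0,v(x_1),\dots,v(x_r)\}$. Then,
$$
w(\Psi(x)-\Psi(y))\ge w(x-y)/p,\qquad \Psi(y)-y=\pi(b-P(y)).
$$
Consider the iterates $x^{(k)}=\Psi^k(0)$. If $v(b-P(y))\ge-\ep$, induction on $k$ gives
$$
w(x^{(k)}-y)\ge\min\{w(y)/p^k,\,-\ep/q\}.
$$
Such a $y$ exists for each $\ep>0$. Therefore, $w(x^{(k)}-x^{(k')})\to0$ as $k,k'\to\infty$, and $\liminf v(b-P(x^{(k)}))\ge0$.

We claim that the iterates stay in a finite dimensional $L$-space. For a non-zero $h\in L[T]$ and $D\ge\deg h$, let $W_N=\{g/h^N\mid g\in L[T],\ \deg g\le ND\}$. These spaces increase with $N$, and $W_NW_{N'}\subset W_{N+N'}$. Choose $h,D$ so that $W_1$ contains $b$, the coefficients of $R$, and all $\pi_j(e)$ with $e\in\mathcal B_q$. Expanding numerators in the basis $\mathcal B_q$, we see that $\pi(W_{qN})\subset W_{N+1}^r$. For $x\in W_4^r$ we have $b-R(x)\in W_{2q+1}\subset W_{3q}$. Thus, $\Psi$ preserves $W_4^r$.

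By (T3), $W_4^r$ is spherically complete, so it contains an $x$ with $w(x-x^{(k)})\to0$. This point satisfies $v(b-P(x))\ge0$.
\end{proof}

\section{The group of a maximal immediate extension}\label{secG}
Fix a maximal immediate extension $\Om$ of $K$. It is spherically complete \cite{Kap}.

\subsection{The Hopf algebra}
Let $H=\gr(\Om\otimes\Om)$. Since $\gr\Om=\Gv$, the two embeddings of $\Om$ induce the \emph{same} $\Gv$-algebra structure on $H$. By (T3), applied over $\Om$,
$$
H\otimes_{\Gv}H=\gr\left((\Om\otimes\Om)\otimes_\Om(\Om\otimes\Om)\right)=\gr(\Om\otimes\Om\otimes\Om),
$$
and similarly for more factors. The three ring homomorphisms
$$
a\otimes b\mapsto a\otimes1\otimes b,\qquad a\otimes b\mapsto ab,\qquad a\otimes b\mapsto b\otimes a
$$
do not lower values. They induce a comultiplication, a counit and an antipode on $H$. The axioms of a Hopf algebra follow by applying $\gr$ to the corresponding identities between maps of tensor powers of $\Om$.

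For any valued $K$-space $V$, the map $u\otimes b\mapsto u\otimes1\otimes b$ makes $\gr(V\otimes\Om)$ into an $H$-comodule. It is a subcomodule of $H$ if $V\subset\Om$.

\begin{lemma}\label{unip}
If $V$ is finite dimensional, $\gr(V\otimes\Om)$ is a successive extension of trivial comodules.
\end{lemma}

\begin{proof}
Let $V'\subset V$ be a hyperplane, and give $V/V'$ the quotient valuation. The projection $V\otimes\Om\to(V/V')\otimes\Om$ does not lower values, and it raises the value of suitable elements of $V$ by arbitrarily small amounts. Hence, it preserves the value of some member of an orthogonal basis over $\Om$. Thus, it induces a surjection of $\gr(V\otimes\Om)$ onto the trivial one-dimensional comodule $\gr((V/V')\otimes\Om)$. By counting dimensions, the kernel is $\gr(V'\otimes\Om)$. We conclude by induction.
\end{proof}

Let $L/K$ be big. We do not assume that it contains $\Om$. Put
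$$
H_L=(H\otimes_{\Gv}\gr L)_0,\qquad G=\Spec H_L,\qquad B=\Delta(\Om,L).
$$
Then, $G$ is an affine group scheme over $\ell$. For a subspace $V\subset\Om$, we may compute $\gr(V\otimes\Om\otimes L)$ by applying (T3) either over $\Om$ or over $L$. This yields an isomorphism
\begin{equation}\label{twoways}
\gr(V\otimes\Om)\otimes_{\Gv}\gr(\Om\otimes L)\ \simeq\ \gr(V\otimes L)\otimes_{\gr L}\gr(\Om\otimes L),
\end{equation}
natural in $V$. For $V=\Om$, we get an isomorphism of $B$-algebras
\begin{equation}\label{torsor}
H_L\otimes_\ell B\ \simeq\ B\otimes_\ell B.
\end{equation}
The map $a\otimes c\mapsto a\otimes1\otimes c$ defines an action of $G$ on $\Spec B$, and (\ref{torsor}) says that $\Spec B$ is a torsor for this action.

\begin{corollary}\label{smooth}
If $K$ is defectless, every quotient of $G$ of finite type is smooth, connected and unipotent.
\end{corollary}

\begin{proof}
By Lemma \ref{mult} and (\ref{torsor}), $H_L$ is geometrically integral. By Lemma \ref{unip}, all composition factors of the regular representation are trivial.
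\end{proof}

\subsection{Primitive elements}
For $f\in\Om$, define
$$
\delta f=f\otimes1-1\otimes f,\qquad\dist(f)=\sup\{v(f-a)\mid a\in K\}.
$$
If $f\notin K$, this supremum is finite because $K$ is complete. It is not attained, because $\Om/K$ is immediate.

\begin{lemma}\label{prim}
We have $v(\delta f)=\dist(f)$. The non-zero homogeneous primitive elements of $H$ are the $\ini(\delta f)$, for $f\in\Om\setminus K$.
\end{lemma}

\begin{proof}
Since $\delta f=\delta(f-a)$ for $a\in K$, we have $v(\delta f)\ge\dist(f)$. For $\lambda$ as in (T2), we have $(\id\otimes\lambda)(\delta f)=f-\lambda(f)$, which gives the opposite inequality. Clearly, $\ini(\delta f)$ is primitive.

Conversely, suppose that $\ini z$ is primitive. With the usual notation for the three images of $z$ in $\Om\otimes\Om\otimes\Om$, this means that
$$
v(z_{13}-z_{12}-z_{23})>v(z)+\ep,\quad\mbox{ for some }\ep>0.
$$
Choose $V\ni1$ with $z\in V\otimes V$, and $\lambda$ as in (T2). Let $f=(\id\otimes\lambda)(z)$. Applying $\lambda$ to the third factor, we get $v(f\otimes1-z-1\otimes f)>v(z)$.
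\end{proof}

Suppose that the residue characteristic is $p>0$. A \emph{Frobenius module} will be a $\Gv$-submodule of $H$ closed under $p$-th powers. The primitive elements form such a module. The reduction step in the next proof is the familiar one for additive polynomials, as in \cite{DK} and \cite[App. B]{CGP}.

\begin{proposition}\label{free}
Suppose that $K$ has (OA). A Frobenius module generated by finitely many homogeneous primitive elements has homogeneous generators $\eta_1,\dots,\eta_s$ such that all the $\eta_j^{p^k}$ are linearly independent over $\Gv$.
\end{proposition}

\begin{proof}
Take a system of homogeneous generators with $s$ minimal. Suppose that there is a non-trivial homogeneous relation $\sum_j\bar P_j(\eta_j)=0$, with additive polynomials $\bar P_j$ over $\Gv$. Choose the $s$ generators and the relation so that the sum of the degrees of the non-zero $\bar P_j$ is minimal. Let these be $\bar P_1,\dots,\bar P_r$, with leading terms $\bar c_jX^{q_j}$. Lift the non-zero coefficients to $K$, to obtain $P=\sum_{j\le r}P_j(X_j)$. Let $\rho_j$ be the degree of $\eta_j$ in $H$, and $\rho$ that of the relation.

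We claim that $P$ is critical with these weights. Otherwise, there is a non-trivial homogeneous relation $\sum_j\bar c_j\alpha_j^{q_j}=0$ in $\Gv$. Among the indices with $\alpha_j\ne0$, take $i$ with $q_i$ maximal. For the other such indices, replace $\eta_j$ with
$$
\eta_j-\alpha_j\left(\eta_i/\alpha_i\right)^{q_i/q_j},
$$
which is homogeneous of degree $\rho_j$. In the new generators, the $\bar P_j$ with $j\ne i$ are unchanged, while the coefficient of $\eta_i^{q_i}$ vanishes. This contradicts minimality.

By the minimality of $s$, no $\eta_j$ is zero. Write $\eta_j=\ini(\delta f_j)$, so that $\dist(f_j)=\rho_j$. Subtracting elements of $K$, we may assume that $f=(f_1,\dots,f_r)\in B_P(\Om)$. The relation says that $v(P(\delta f))>\rho$. By (\ref{add}), $v(\delta(P(f)))>\rho$. By Lemma \ref{prim}, there is $b\in K$ with $v(b-P(f))>\rho$. Hence,
$$
v\left(b-P(x)-P(f-x)\right)>\rho,\qquad\forall\,x\in B_P(K).
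$$
Now, $v(f_j-x_j)$ is always less than $\rho_j$, and can be taken arbitrarily close to $\rho_j$. By (\ref{lead}), the values $v(b-P(x))$ are all less than $\rho$, and their supremum is $\rho$. This contradicts (OA).
\end{proof}

\subsection{The group is split}
A smooth connected unipotent $\ell$-group $U$ is \emph{split} if it is a successive extension of copies of $\Ga$. Then, $U$ is an affine space and all its torsors are trivial. In characteristic zero, $U$ is always split.

In characteristic $p$ we use the theory of J. Tits \cite[App. B]{CGP}. There is a split normal subgroup $U'$ such that every morphism from an affine space to $U/U'$ is constant. Consequently, $U$ is split as soon as it is generated by images of affine spaces passing through the identity.

Put $U_1=U$, and let $U_{j+1}$ be the subgroup generated by the commutators $[U,U_j]$ and the $p$-th powers of $U_j$. These subgroups are smooth, connected and normal. Since $U$ is nilpotent of $p$-power exponent, $U_j=1$ for $j$ large.

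\begin{lemma}\label{frattini}
If $U/U_2$ is split, then $U$ is split.
\end{lemma}

\begin{proof}
Let $Q_j=U_j/U_{j+1}$. The commutator and the $p$-th power induce maps
$$
Q_1\times Q_j\longrightarrow Q_{j+1},\qquad Q_j\longrightarrow Q_{j+1}.
$$
They are well defined on geometric points, as for the lower $p$-central series of any group. They are morphisms of varieties, because all subgroups involved are smooth. Their images generate $Q_{j+1}$ and contain the identity. By induction, the sources are affine spaces, so that all $Q_j$ are split.
\end{proof}

\begin{theorem}\label{split}
If $K$ is defectless and has (OA), every quotient $U$ of $G$ of finite type is a split unipotent group.
\end{theorem}

\begin{proof}
By Corollary \ref{smooth} and Lemma \ref{frattini}, we may assume that $\ell$ has characteristic $p$ and $U$ is commutative, killed by $p$. Then, $U$ embeds into a vector group \cite[Sec. B.1]{CGP}, so that $\ell[U]\subset H_L$ is generated by finitely many primitive elements.

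The formation of primitive elements commutes with scalar extension. By Proposition \ref{free}, after scaling by homogeneous units of $\gr L$, there are primitive $\zeta_1,\dots,\zeta_s\in H_L$ such that the $\zeta_j^{p^k}$ are linearly independent over $\ell$, and their span contains the generators of $\ell[U]$.

A proper closed subgroup of $\Ga^s$ is annihilated by a non-zero additive polynomial. Hence, the image of $\zeta\colon G\to\Ga^s$ is the whole group. Since $\ell[U]\subset\ell[\zeta_1,\dots,\zeta_s]$, the group $U$ is a quotient of $\Ga^s$, and it is split.
\end{proof}

\section{Structure of $\Delta(F,L)$ as an $\ell$-algebra}\label{secMain}

\subsection{The main theorem}
For a finite dimensional $K$-subspace $V\subset F$, let $\Delta_V\subset\Delta(F,L)$ be the $\ell$-subalgebra generated by $\gr(V\otimes L)_0$. The algebra $\Delta(F,L)$ is the directed union of all the $\Delta_V$.

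\begin{theorem}\label{main}
The following conditions on $K$ are equivalent.\medskip

(a) \ $K$ is defectless and has (OA).\medskip

(b) \ For all immediate $F/K$ and all big $L/K$, the algebra $\Delta(F,L)$ is a directed union of polynomial rings over $\ell$.\medskip

If they hold, each $\Delta_V$ is a polynomial ring in $d\le\trdeg(F/K)$ variables, and $d\ge1$ whenever $\dim V\ge2$.
\end{theorem}

\begin{proof}
Suppose (a). Choose $\Om\supset F$ and keep the notation of section \ref{secG}. Let $A_V\subset H_L$ be the subalgebra generated by $(\gr(V\otimes\Om)\otimes_{\Gv}\gr L)_0$. It is a finitely generated subcomodule algebra, so it lies in $\ell[U]$ for some quotient $U$ of $G$ of finite type. Thus, $U$ acts on the variety $Y=\Spec A_V$, and there is a dominant equivariant morphism $U\to Y$. Orbits of unipotent groups in affine varieties are closed. Hence, $Y$ is homogeneous under $U$, which is split by Theorem \ref{split}.

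By a theorem of Rosenlicht \cite[Thm. 5]{Ros}, \cite{Br}, a variety homogeneous under a split solvable group is a product of affine lines and punctured affine lines. As $Y$ is dominated by an affine space, there are no punctured lines. Thus, $A_V$ is a polynomial ring.

By (\ref{twoways}), the isomorphism (\ref{torsor}) restricts to an isomorphism of $B$-algebras
$$
A_V\otimes_\ell B\ \simeq\ \Delta_V\otimes_\ell B.
$$
The algebra $B$ is the directed union of the coordinate rings $B_U$ of the torsors induced by $\Spec B$ under the quotients $U$ of finite type. Since $A_V$ and $\Delta_V$ are finitely generated, the isomorphism is defined over some $B_U$. By Theorem \ref{split}, this torsor has an $\ell$-point. Specializing there, we get $\Delta_V\simeq A_V$.

The bound on $d$ is Abhyankar's inequality for $FL/L$. If $\dim V\ge2$, then $\Delta_V\ne\ell$ by (T3). This proves (b) and the last statement.\medskip

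Suppose (b). We first show that $K$ is defectless. Let $K'/K$ be finite, and contained in a big field $L$. By (T3), the subalgebra $\gr(\Om\otimes K')$ of $\gr(\Om\otimes L)$ has dimension $[K'\colon K]$ over $\Gv$. By (b), the only elements of $\Delta(\Om,L)$ algebraic over $\ell$ are the constants. Hence, this subalgebra lies in $\gr L$. That is, for each non-zero $z\in\Om\otimes K'$ there is $c\in L$ with $v(z-1\otimes c)>v(z)$. Applying $\lambda\otimes\id$, for $\lambda$ as in (T2) and $\ep$ small, we see that $c$ has the same initial term as an element of $K'$. Thus, $\gr K'=\gr(\Om\otimes K')$ has dimension $[K'\colon K]$.

Finally, suppose that (OA) fails for $P,b$. There are $x^{(k)}\in B_P(K)$ such that $v(b-P(x^{(k)}))=\rho-\ep_k$, where $\ep_k$ decreases to zero. By (\ref{lead}) and (\ref{add}),
$$
v\big(x^{(k')}_j-x^{(k)}_j\big)\ge\rho_j-\ep_k/q_j,\qquad\forall\,k'>k.
$$
By spherical completeness, some $f\in B_P(\Om)$ satisfies the same inequalities in place of $x^{(k')}$. Then, $\dist(f_j)\ge\rho_j$ and $v(b-P(f))\ge\rho$. The latter implies $\dist(P(f))>\rho$. Moreover, $\dist(f_j)=\rho_j$ for some $j$; otherwise a point $x\in K^r$ close to $f$ would satisfy $v(b-P(x))\ge\rho$.

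Take $L=\Om^\sharp$, over which $P$ is still critical. Let $\xi_j$ be the class of $\delta f_j$ in degree $\rho_j$ of $\gr(\Om\otimes L)$. Then $\xi\ne0$, and $\bar P(\xi)=0$ by (\ref{add}), where $\bar P$ is formed with the initial terms of the coefficients. After scaling by units of $\gr L$, the $\xi_j$ lie in a polynomial ring over $\ell$. If one of them were not constant, the greatest monomial occurring in the $\xi_j^{q_j}$ would not cancel in $\bar P(\xi)$, because $P$ is critical. So they are constant. They are killed by the multiplication map $\Om\otimes L\to L$, hence they are zero. This is a contradiction.
\end{proof}

\subsection{Consequences}
For polynomial rings, the theorem supplies several-variable counterparts of the key polynomial which generates the graded algebra in \cite[Thm. 5.7]{N}.

\begin{corollary}\label{keys}
Suppose that $K$ is defectless and has (OA). Let $\nu$ be an immediate extension of $v$ to $K(x_1,\dots,x_n)$, and $\mu$ its tensor extension to $L[x_1,\dots,x_n]$, for a big $L$. For each $D\ge1$ there are polynomials $\phi_1,\dots,\phi_d$ over $L$, with $1\le d\le n$, such that:
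\begin{enumerate}
\item Their initial terms are algebraically independent over $\gr L$.
\item Every polynomial of degree at most $D$ is $\mu$-equivalent to an element of $L[\phi_1,\dots,\phi_d]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lift the variables of $\Delta_V$, for the space $V$ of polynomials over $K$ of degree at most $D$.
\end{proof}

Maximal immediate extensions are unique under Kaplansky's Hypothesis A \cite{Kap}, but not in general \cite{KPR}. The following statement needs no hypothesis on the residue field. It applies, in particular, to two maximal immediate extensions $F$, $F'$ of $K$.

\begin{corollary}\label{amalg}
Suppose that $K$ is defectless and has (OA). Let $F/K$ be immediate and let $F'/K$ be any valued extension, with residue field $k'$. Then, $F$ and $F'$ embed over $K$ into a common valued field whose residue field is a directed union of rational function fields over $k'$.
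\end{corollary}

\begin{proof}
Take $FL$, where $L$ is a big extension of $F'$ with residue field $k'$.
\end{proof}

\noindent{\bf Example. }Let $K$ be algebraically closed of characteristic $p$, and not spherically complete. Take $x\in\Om\setminus K$ of value zero and $c\in K$ with $0<v(c)<\infty$. Put
$$
y=\sum\nolimits_{i\ge1}c^ix^{1/p^i},\qquad F=K(x,y).
$$
For $i\ge k$, the element $(y/c^i)^{p^{i-k}}$ is the sum of $x^{1/p^k}$, an element of $K(x^{1/p^{k-1}})$, and a term whose value tends to infinity with $i$. By induction on $k$, the completion of $F$ is that of $K(x^{1/p^\infty})$. For $L$ algebraically closed, $\Delta(F,L)$ is therefore a perfect ring, different from $\ell$. Neither this algebra nor its field of fractions is finitely generated.

\section{Existential closedness}\label{secEC}
Let $\mathcal K$ be the class of complete, densely valued fields of characteristic $p$ and finite $p$-degree, which are defectless and have (OA). Let $K\in\mathcal K$, and let $F/K$ be a finitely generated immediate extension of transcendence degree $n$.

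We say that $F/K$ has \emph{finite type $d$} if the residue field of $FL$ is finitely generated over $\ell$, of transcendence degree $d$. By (\ref{bc}) and Lemma \ref{mult}, this does not depend on the big field $L$.

\subsection{Lowering the transcendence degree}
\begin{proposition}\label{lower}
If $F/K$ has finite type $d$, there are $M\in\mathcal K$ and a finitely generated immediate extension $N/M$, of transcendence degree at most $n-d$, such that $M\le_sN$ implies $K\le_sF$.
\end{proposition}

\begin{proof}
Take $L=K^\sharp$. The residue field of $FL$ is the field of fractions of some $\Delta_V$. By Theorem \ref{main}, it is purely transcendental over $\ell$. Lift its variables to $T_1,\dots,T_d\in FL$. Then, $FL$ is an immediate extension of $L(T)$, which has the Gauss valuation. Inside the completion of $FL$, let $M$ be the closure of $L(T)$ and $N$ the compositum of $M$ and $F$. By Proposition \ref{gauss}, $M\in\mathcal K$.

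Since $\ell$ is infinite, any finite set of polynomials in $L[T]$ take their Gauss values at a common point of $L^d$. Hence, $L\le_sL(T)\le_sM$. Also, $K\le_sL$ by Lemma \ref{sharp}, and $F\subset N$.
\end{proof}

\begin{corollary}\label{curves}
If $n\le1$, then $F/K$ has finite type $n$ and $K\le_sF$.
\end{corollary}

\begin{proof}
If $n=0$, then $F=K$ because $K$ is defectless. If $n=1$, some $T\in FL$ has transcendental residue, by Theorem \ref{main}. Since $FL/L(T)$ is finite, $F/K$ has finite type $1$, and Proposition \ref{lower} reduces us to the case $n=0$.
\end{proof}

\subsection{The role of MacLane-Vaqui\'e chains}
Let $E(y)/E$ be an immediate transcendental extension. By \cite[Thm. 4.3]{N}, the valuation on $E[y]$ has either quasi-finite or infinite depth. We treat the two cases in turn.

\begin{lemma}\label{quasi}
Let $E(y)/K$ be immediate, with $y$ transcendental of quasi-finite depth over $E\supset K$. For $L$ big, the residue field of $E(y)L$ is finitely generated over that of $EL$.
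\end{lemma}

\begin{proof}
Completing $E$ does not change $\Delta(E,L)$. Hence, the result is clear if $y$ is algebraic over the completion of $E$. Assume that it is not.

The valuation on $E[y]$ is the stable limit of a continuous family $(\rho_i)$, with key polynomials $\chi_i$ of a fixed degree $m$, and increasing values $\beta_i=v(\chi_i)$. By our assumption, $\beta=\sup\beta_i$ is finite. For $j>i$, the $\chi_j$-expansion gives $\rho_j(f)\le\rho_i(f)+\deg(f)(\beta_j-\beta_i)$. Therefore, the $\chi_i$-expansion $f=\sum a_s\chi_i^s$ of any polynomial of degree at most $D$ satisfies
\begin{equation}\label{unif}
v(a_s)+s\beta_i\ \ge\ v(f)-D(\beta-\beta_i),\qquad\forall\,s.
\end{equation}
The maps $f\mapsto a_s$ are $K$-linear. By (T1), and clearing denominators, (\ref{unif}) remains true for the valuation $\mu$ induced on $EL[y]$.

If $\mu$ had infinite depth, some node $\mu'<\mu$ of its chain would agree with $\mu$ on all polynomials of degree at most $m$. Then, (\ref{unif}) would give $\mu'(f)\ge\mu(f)-D(\beta-\beta_i)$ for all $i$, so that $\mu'\ge\mu$. Thus, $\mu$ has finite or quasi-finite depth, and \cite[Thm. 5.4]{N} applies.
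\end{proof}

\begin{lemma}\label{infinite}
Let $E$ be henselian and $F/E$ an immediate function field in one variable, containing a transcendental element $y$ of infinite depth. Every strict system over $E$ solvable in $F$ is solvable in a finite immediate extension of $E$.
\end{lemma}

\begin{proof}
Let $\mu$ be a node of the MacLane-Vaqui\'e chain of $y$, and $\phi$ its key polynomial of minimal degree $m$. We may take $m$ as large as we wish.

Suppose that $\theta\in\overline E$ has a minimal polynomial $g$ of degree less than $m$. Let $\alpha$ be a root of $\phi$. Then $v(g(\alpha))=\mu(g)$. Computing the resultant of $g$ and $\phi$ in two ways, and using \cite[Lem. 1.3, Thm. 1.4]{N}, we get
$$
v(\phi(\theta))/m=\mu(g)/\deg(g)<\mu(\phi)/m.
$$
Therefore,
\begin{equation}\label{bigdeg}
v(\phi(\theta))\ge\mu(\phi)\ \Longrightarrow\ [E(\theta)\colon E]\ge m.
\end{equation}

Let $X$ be the regular projective curve with function field $F$, and $C$ the completion of $\overline E$. Lift the valuation of $F$ to a point $\xi$ of the Berkovich curve of the normalization of $(X_C)_{\rm red}$. Since $F/E$ is immediate, $\xi$ has type $1$ or $4$. By semistable reduction, every neighbourhood of $\xi$ contains a closed disc containing $\xi$ \cite{BPR}. Choose such a disc $\mathbb D$ on which $y$ and the coordinates of the given solution are regular, the strict inequalities hold, and $v(\phi(y))$ is constant. This constant is at least $\mu(\phi)$.

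Let $Z$ be the divisor of poles of $y$, of degree $e$, and $V_k=H^0(X,kZ)$. As $\mathbb D$ contains algebraic points, there is a least $k\ge1$ such that a non-zero element of $V_k$ vanishes at a point of $\mathbb D$. Let $z$ be the closed point of $X$ below it. The system is solvable in $E(z)$, and (\ref{bigdeg}) gives
$$
m\le[E(z)\colon E]\le ke.
$$

A non-zero $f\in V_{k-1}$ is invertible on $\mathbb D$, so its initial term is constant there. Thus, evaluation at $z$ is injective on $V_{k-1}$, and $\ini f(z)=\ini f\in\gr E$. By Riemann-Roch,
$$
\dim V_{k-1}\ge(k-1)e+\chi(\mathcal O_X)>ke/2,
$$
if $m$ is large enough. Hence, the image $W$ of $V_{k-1}$ in $E(z)$ satisfies $W\cap aW\ne0$ for every $a\in E(z)^*$. So $a$ is a quotient of two elements of $W$, and $\ini a\in\gr E$. This shows that $E(z)/E$ is immediate.
\end{proof}

\subsection{An Ax-Kochen-Ershov principle}
\begin{theorem}\label{ake}
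Let $K\in\mathcal K$ and let $F/K$ be a finitely generated immediate extension of transcendence degree $n$. Suppose that $n\le2$, or that $F/K$ has finite type $d\ge n-2$. Then, $K$ is existentially closed in $F$ as a valued field.
\end{theorem}

\begin{proof}
We first prove that $K\le_sF$. By Proposition \ref{lower} and Corollary \ref{curves}, it suffices to treat the case $n=2$. Let $x,y$ be a transcendence basis, and let $E$ be the henselization of $K(x)$ inside the completion of $F$.

If $y$ has infinite depth over $E$, apply Lemma \ref{infinite} to the compositum of $E$ and $F$. Any strict system solvable in $F$ is then solvable in an immediate extension of $K$ of transcendence degree one, hence in $K$, by Corollary \ref{curves}.

Suppose that $y$ has quasi-finite depth. Since $K(x)$ is dense in $E$, Corollary \ref{curves} and Lemma \ref{quasi} show that $K(x,y)/K$ has finite type. So does its finite extension $F$, and $d\ge1$ by Theorem \ref{main}. Now, Proposition \ref{lower} and Corollary \ref{curves} give $K\le_sF$.

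Finally, let a tuple $a$ from $F$ satisfy a quantifier-free formula over $K$. By Lemma \ref{mult}, $F/K$ is separable. Enlarging the tuple, we may assume that $Y=\Spec K[a]$ is smooth. As $F/K$ is immediate, the formula is implied on $Y$ by finitely many conditions $v(g/c-1)>0$, true at $a$, with $g$ a polynomial and $c\in K^*$. Since $K\le_sF$, there are bounded tuples in $K$ which satisfy these conditions with a fixed positive margin, and satisfy the equations of $Y$ to any prescribed precision. By smoothness and Hensel's lemma, a sufficiently precise one is close to a point of $Y(K)$. This point satisfies the formula.
\end{proof}

The same arguments constrain a possible counterexample to the unrestricted statement. Take one of least transcendence degree $n$, as $K$ varies in $\mathcal K$. Then $n\ge3$, the extension is not of finite type, and for every transcendence basis the element $x_n$ has quasi-finite depth over the henselization of $K(x_1,\dots,x_{n-1})$. We do not know how to exclude this case.

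\begin{thebibliography}{99}
\bibitem{AK} S. Anscombe, F.-V. Kuhlmann, \emph{Notes on extremal and tame valued fields}, J. Symb. Log. {\bf 81} (2016), 400--416.

\bibitem{BPR} M. Baker, S. Payne, J. Rabinoff, \emph{On the structure of non-archimedean analytic curves}, Contemp. Math. {\bf 605} (2013), 93--121.

\bibitem{BY} I. Ben Yaacov, \emph{Tensor products of valued fields}, Bull. Lond. Math. Soc. {\bf 47} (2015), 42--46.

\bibitem{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem{Br} M. Brion, \emph{Homogeneous varieties under split solvable algebraic groups}, Indag. Math. {\bf 32} (2021), 1139--1151.

\bibitem{CGP} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem{DK} L. van den Dries, F.-V. Kuhlmann, \emph{Images of additive polynomials in $\mathbb F_q((t))$ have the optimal approximation property}, Canad. Math. Bull. {\bf 45} (2002), 71--79.

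\bibitem{DG} A. Dutta, R. Ghosh, \emph{Relative approximation degrees and the henselian rationality problem over perfect fields}, preprint, arXiv:2609.03451, 2026.

\bibitem{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. {\bf 9} (1942), 303--321.

\bibitem{K01} F.-V. Kuhlmann, \emph{Elementary properties of power series fields over finite fields}, J. Symb. Log. {\bf 66} (2001), 771--791.

\bibitem{K16} F.-V. Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. Reine Angew. Math. {\bf 719} (2016), 1--43.

\bibitem{K19} F.-V. Kuhlmann, \emph{Elimination of ramification II: Henselian rationality}, Israel J. Math. {\bf 234} (2019), 927--958.

\bibitem{KPR} F.-V. Kuhlmann, M. Pank, P. Roquette, \emph{Immediate and purely wild extensions of valued fields}, Manuscripta Math. {\bf 55} (1986), 39--67.

\bibitem{N} E. Nart, \emph{MacLane-Vaqui\'e chains of valuations on a polynomial ring}, Pacific J. Math. {\bf 311} (2021), 165--195.

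\bibitem{Ohm} J. Ohm, \emph{The ruled residue theorem for simple transcendental extensions of valued fields}, Proc. Amer. Math. Soc. {\bf 89} (1983), 16--18.

\bibitem{Poi} J. Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France {\bf 141} (2013), 267--297.

\bibitem{vR} A.C.M. van Rooij, \emph{Non-Archimedean functional analysis}, Marcel Dekker, 1978.

\bibitem{Ros} M. Rosenlicht, \emph{Questions of rationality for solvable algebraic groups over nonperfect fields}, Ann. Mat. Pura Appl. {\bf 61} (1963), 97--120.

\bibitem{TZ} M. Temkin, G. Zutler, \emph{Geometrically multiplicative non-archimedean norms}, preprint, arXiv:2608.19481, 2026.

\bibitem{Vaq} M. Vaqui\'e, \emph{Extension d'une valuation}, Trans. Amer. Math. Soc. {\bf 359} (2007), 3439--3481.
\end{thebibliography}
\end{document}
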